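\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{typearea}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defini}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\QQ}}
\newcommand{\one}{\mathbf{1}}

\title[Quadratic relations between CM periods]{A short proof of the Gao--Ullmo
theorem on quadratic relations between CM periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Ullmo showed that any simple CM abelian variety $A$ can be enlarged to
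a product $A\times B$, split over the Galois closure of the CM field of $A$,
whose Hodge relations between holomorphic periods are generated in degree two.
We give a short proof. The periods are indexed by the subsets of a finite set,
and the subsets on the two sides of a Hodge relation have the same
intersection. Modulo quadratic relations this intersection gives a common
factor, so the degree drops. No period is inverted, and one explicit
$(2,2)$-Hodge cycle induces all the generators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\oQ\subseteq\CC$ is the field of algebraic numbers, abelian
varieties are taken over $\oQ$, and $z\simeq z'$ means $z\in\oQ^\times z'$.

\subsection{Background}

A CM abelian variety $C$ without repeated simple factors has $\dim C$
\emph{holomorphic periods}. These are the non-zero integrals of its algebraic
holomorphic eigenforms, each taken up to $\oQ^\times$. By a theorem of Deligne
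\cite{Del}, the Hodge cycles on the powers of $C$ impose monomial relations on
these numbers, called \emph{Hodge relations}. Grothendieck's period conjecture
predicts that all their algebraic relations arise in this way.

Hodge relations need not be generated in degree $2$; see \cite[\S8]{GU}. Gao
and Ullmo found that they are, once suitable factors have been added to $C$.

\subsection{Main result and idea of the proof}

This note gives a simpler proof of their theorem.

\begin{teo}[{\cite[Thm.~1.1]{GU}}]\label{main}
Let $A$ be a simple CM abelian variety, and let $E^c$ be the Galois closure of
$E=\End(A)\otimes\QQ$. There is a CM abelian variety $B$, split over $E^c$,
such that the ideal of Hodge relations between the holomorphic periods of
$A\times B$ is generated by relations
$\theta_a\theta_b\simeq\theta_c\theta_d$ induced by $(2,2)$-Hodge cycles on
$A\times B$.
\end{teo}

The statement is to be read as follows.
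\begin{enumerate}
\item[(i)] \emph{Split over $E^c$} means that every CM subfield of
$\End(B)\otimes\QQ$ embeds in $E^c$. As in \cite{GU}, $B$ may be zero, and
$A\times B$ will have no repeated simple factor.
\item[(ii)] Hodge relations come from all powers of $A\times B$
(Definition~\ref{defrel}), while the generators come from $A\times B$ itself.
\item[(iii)] The ideal is taken in the polynomial ring over $\oQ$ with one
variable for each holomorphic period.
\end{enumerate}

Both $B$ and the generators are explicit. The holomorphic periods $\theta_I$ of
$A\times B$ will be indexed by all subsets $I$ of a finite set, and the
generators are
\begin{equation}\label{quad}
\theta_I\,\theta_J\simeq\theta_{I\cap J}\,\theta_{I\cup J}.
\end{equation}
In a Hodge relation
$\theta_{I_1}\cdots\theta_{I_p}\simeq\theta_{J_1}\cdots\theta_{J_p}$, each
point lies in as many $I_k$ as $J_k$. In particular
\[
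I_1\cap\dots\cap I_p=J_1\cap\dots\cap J_p.
\]
Applying \eqref{quad} $p-1$ times to each side makes the period of this
intersection a factor of both, and leaves a relation of degree $p-1$.

\subsection{Relation with earlier work}

Abelian varieties indexed by the vertices of a cube, with their four-term
relations, appear in Hazama's reduction of the Hodge conjecture for CM abelian
varieties to codimension $2$ \cite[Thm.~7.13]{Haz}; see also Milne
\cite[\S8]{MilAIM}. Our $A\times B$ is the generalized anti-Weyl variety of
\cite[\S6]{GU}. We obtain it from the standard description of CM abelian
varieties by Galois sets \cite[\S1]{MilCM}, \cite[2.5]{Mil26}.
Lemma~\ref{sep} is the classical primitivity criterion \cite[\S8.2]{ST},
extended to products, and Lemma~\ref{bal} is a form of Pohlmann's criterion
\cite{Poh}. Up to constants, \eqref{quad} is the straightening law of Hibi
\cite{Hib} for a Boolean lattice, and these binomials are known to generate the
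ideal of a Segre product of projective lines. We claim none of these facts as
new, and we prove what we use of them.

The proof in \cite[\S\S6--7]{GU} passes to the reflex field, embeds a Galois
group in $(\ZZ/2\ZZ)^n\rtimes S_n$, and recovers $A$ by a coset computation and
double reflexivity. It then describes the Hodge cycles of all powers and
eliminates periods by multiplying and cancelling. We need no reflex field, no
structure theory of the Galois group and no basis of the Hodge ring. Since we
never cancel, we get generation in the polynomial ring itself, and hence also
after inverting the periods.

The shortest other route that we know of can be extracted from OpenAI's paper
on the Hodge conjecture \cite[\S2]{OAI}, where Theorem~\ref{main} is not
stated. That paper attaches an abelian variety to every CM type of a Galois
field, produces Hodge classes by a descent lemma, and transfers eigenlines
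between these varieties and $A$. It joins two lists of CM types by pairing off
their mismatches and switching them, one embedding at a time. To reach
Theorem~\ref{main} from there, one must still discard the repeated factors and
carry the four-factor classes to $A\times B$. That route is already elementary,
so our saving is smaller than with respect to \cite{GU}. It consists of three
points.
\begin{enumerate}
\item[(a)] The embeddings of $E$ form one orbit of the Galois set defining
$A\times B$. Nothing has to be transferred or discarded.
\item[(b)] A single class, cut out of $1\wedge x\wedge x^2\wedge x^3$, replaces
the descent lemma.
\item[(c)] The equality of two intersections replaces the matching and
switching. A relation of degree $p$ takes at most $p(p-1)$ quadratic moves,
whatever the field, while the number of switches can grow with the degree of
the field.
\end{enumerate}

\subsection{Organization of the paper}

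In \S\ref{general} we define Hodge relations and prove two lemmas of linear
algebra. We construct $B$ in \S\ref{construction} and prove
Theorem~\ref{main} in \S\ref{relations}. In \S\ref{example}, which the proof
does not use, we run the argument on an example from \cite{GU}.

\section{General facts on CM abelian varieties and Hodge relations}
\label{general}

Let $K\subseteq\CC$ be a CM field, Galois over $\QQ$ with group $G$. Complex
conjugation is a central element $\rho$ of $G$, and a subfield of $K$ is CM
exactly when $\rho$ acts non-trivially on it.

\subsection{CM pairs}

Let $F$ be a finite product of CM subfields of $K$. The group $G$ acts on
$S=\Hom(F,\CC)$, and we write $\bar s=\rho s$. Let $\Psi$ be a \emph{CM type},
so that $S=\Psi\sqcup\overline\Psi$. We use the following textbook facts
\cite{ST,MilCM}.
\begin{itemize}
\item The pair $(F,\Psi)$ determines, up to isogeny, an abelian variety $C$
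over $\oQ$ with $F\subseteq\End(C)\otimes\QQ$, such that $H^1(C,\QQ)$ is free
of rank one over $F$ and $F$ acts on $H^{1,0}$ through the elements of $\Psi$.
We say that $C$ is \emph{associated with} $(F,\Psi)$.
\item A simple CM abelian variety is associated with a CM type on its
endomorphism algebra. This algebra and its Galois closure are CM fields.
\item Pull-back identifies the elements of $\End(C)\otimes\QQ$ with the
endomorphisms of $H^1(C,\QQ)$ that respect the Hodge decomposition.
\end{itemize}

Identify $H^1(C,\QQ)$ with $F$. The primitive idempotents $e_s$ of
$F\otimes K=K^S$ form a basis of $H^1(C,K)$, and $e_s$ has type $(1,0)$ if
$s\in\Psi$ and type $(0,1)$ otherwise. Letting $G$ act on the coefficients $K$,
we have
\begin{equation}\label{basis}
x=\sum_{s\in S}s(x)e_s\quad(x\in F),
\qquad \sigma(e_s)=e_{\sigma s}\quad(\sigma\in G).
\end{equation}
A class with coefficients in $K$ is rational exactly when $G$ fixes it.

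Call $s,t\in S$ \emph{separated} if some conjugate $\sigma\Psi$ contains one of
them and not the other.

\begin{lem}\label{sep}
We have $\End(C)\otimes\QQ=F$ if and only if any two distinct elements of $S$
are separated.
\end{lem}

\begin{proof}
In the basis $(e_s)$, the endomorphisms of $H^1(C,\QQ)$ are the matrices
$(u_{s,t})$ over $K$ with $u_{\sigma s,\sigma t}=\sigma(u_{s,t})$ for all
$\sigma$. Such a matrix therefore respects the Hodge decomposition exactly when
$u_{s,t}=0$ for all separated $s,t$. If all distinct elements are separated,
this makes it diagonal, hence $F$-linear, hence an element of $F$. Conversely,
the matrix with entry $0$ at separated pairs and $1$ elsewhere satisfies both
conditions. If it belongs to $F$, it is diagonal.
\end{proof}

\subsection{Periods and Hodge relations}

Choose an $F$-eigenbasis $(\omega_s)$ of $H^1_{\mathrm{dR}}(C/\oQ)$. The
comparison isomorphism sends $\omega_s$ to $\theta_se_s$ for some
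$\theta_s\in\CC^\times$. The holomorphic periods are the $\theta_s$ with
$s\in\Psi$, and the Riemann--Legendre relations give
$\theta_s\theta_{\bar s}\simeq2\pi i$.

The cohomology $H^*(C^r,K)$ has a basis of \emph{wedges}, the exterior products
of classes $e_s$ pulled back from the $r$ factors. Each wedge has a pure Hodge
type, and $G$ permutes the wedges up to sign. So a Hodge cycle
$\eta\in H^{2p}(C^r,\QQ)\cap H^{p,p}$ is a $K$-linear combination of wedges
\begin{equation}\label{wedge}
e_{s_1}\wedge\dots\wedge e_{s_p}\wedge
e_{\bar t_1}\wedge\dots\wedge e_{\bar t_p},\qquad s_k,t_k\in\Psi,
\end{equation}
where the notation omits the factor from which each class comes. Deligne's
theorem \cite[2.9 and 2.11]{Del} says that $(2\pi i)^p\eta$ comes from
$H^{2p}_{\mathrm{dR}}(C^r/\oQ)$. Each wedge \eqref{wedge} occurring in $\eta$
thus gives $\prod_k\theta_{s_k}\theta_{\bar t_k}\simeq(2\pi i)^p$, that is,
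$\prod_k\theta_{s_k}=\lambda\prod_k\theta_{t_k}$ with $\lambda\in\oQ^\times$.

\begin{defini}[{cf.\ \cite[\S1.2]{GU}}]\label{defrel}
The \emph{Hodge relations induced by $\eta$} are the resulting binomials
\[
X_{s_1}\cdots X_{s_p}-\lambda X_{t_1}\cdots X_{t_p}\in\oQ[X_s:s\in\Psi].
\]
The ideal that they generate, as $r$, $p$ and $\eta$ vary, is denoted by
$R_{\mathrm{Hodge}}(C)$.
\end{defini}

Deligne's theorem serves only to make this definition. Call
$(s_1,\dots,s_p;t_1,\dots,t_p)$ \emph{balanced} if every conjugate $\sigma\Psi$
contains as many $s_k$ as $t_k$, counted with multiplicity.

\begin{lem}\label{bal}
\textup{(i)} If the wedge \eqref{wedge} occurs in a Hodge cycle on $C^r$, then
the tuple $(s_1,\dots,s_p;t_1,\dots,t_p)$ is balanced.

\textup{(ii)} There is a $(2,2)$-Hodge cycle $\xi$ on $C$ that induces
$\theta_{s_1}\theta_{s_2}\simeq\theta_{t_1}\theta_{t_2}$ for every balanced
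tuple $(s_1,s_2;t_1,t_2)$ in $\Psi$ with $s_1\ne s_2$ and $t_1\ne t_2$.
\end{lem}

\begin{proof}
If $\sigma\Psi$ contains $a$ of the $s_k$ and $b$ of the $t_k$, the image of
\eqref{wedge} under $\sigma^{-1}$ has $a+p-b$ holomorphic factors. So the tuple
is balanced exactly when all conjugates of the wedge have type $(p,p)$. If a
wedge occurs in a rational class, so do its conjugates. This proves (i).

For (ii), choose $x\in F$ with the numbers $s(x)$ pairwise distinct, which only
requires avoiding finitely many proper subspaces. By \eqref{basis}, the
coefficient of any wedge in
\[
1\wedge x\wedge x^2\wedge x^3\in{\textstyle\bigwedge^4_{\QQ}}F=H^4(C,\QQ)
\]
is a non-zero Vandermonde determinant. Keep only the terms whose wedge has all
its conjugates of type $(2,2)$. This selection is $G$-stable, so their sum
$\xi$ is fixed by $G$. Hence $\xi$ is a Hodge cycle, and all the required
wedges occur in it.
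\end{proof}

\section{Construction of the auxiliary abelian variety}\label{construction}

Let $A$ be as in Theorem~\ref{main}, associated with $(E,\Phi)$, and take
$K=E^c$. List the distinct conjugates of $\Phi$ as
\[
\Omega=G\Phi=\{\Phi_1,\overline\Phi_1,\dots,\Phi_n,\overline\Phi_n\},
\qquad\Phi_1=\Phi.
\]
Let $S$ be the set of subsets of $\Omega$ that contain exactly one of
$\Phi_i,\overline\Phi_i$ for each $i$, and put $\Psi=\{s\in S:\Phi\in s\}$.
Since $\rho$ is central, $G$ acts on $S$. We have $\rho s=\Omega\setminus s$,
so $S=\Psi\sqcup\rho\Psi$, and
\begin{equation}\label{conj}
\sigma\Psi=\{s\in S:\sigma\Phi\in s\}\qquad(\sigma\in G).
\end{equation}

\begin{prop}\label{B}
There is a CM abelian variety $B$, split over $E^c$, such that $A\times B$ has
no repeated simple factor and is associated with a pair $(F,\Psi)$, where
$\Hom(F,\CC)=S$ as $G$-sets.
\end{prop}

\begin{proof}
The map
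\[
\Hom(E,\CC)\longrightarrow S,\qquad
\phi\longmapsto\{\Phi'\in\Omega:\phi\in\Phi'\}
\]
is $G$-equivariant, and the inverse image of $\Psi$ is $\Phi$. It is injective
by Lemma~\ref{sep} applied to $A$. So it identifies $\Hom(E,\CC)$ with one
orbit in $S$.

Pick a point $s$ in each remaining orbit, and let $E_s\subseteq K$ be the fixed
field of its stabilizer. Then $\sigma s\mapsto\sigma|_{E_s}$ identifies $Gs$
with $\Hom(E_s,\CC)$, and $E_s$ is CM because $\rho s\ne s$. Let $B$ be the
product of abelian varieties associated with the pairs $(E_s,\Psi\cap Gs)$.
Then $A\times B$ is associated with $(F,\Psi)$, where $F=E\times\prod_sE_s$.

By \eqref{conj}, distinct elements of $S$ are separated, so
$\End(A\times B)\otimes\QQ=F$ by Lemma~\ref{sep}. As $F$ is commutative, no
simple factor is repeated. Moreover any subfield of
$\End(B)\otimes\QQ=\prod_sE_s$ embeds in some $E_s\subseteq E^c$.
\end{proof}

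\section{Hodge relations on the product}\label{relations}

Label $s\in\Psi$ by the set $I=\{i:\overline\Phi_i\in s\}$. This is a bijection
from $\Psi$ onto the set of all subsets of $\{2,\dots,n\}$, and we write
$\theta_I,X_I$ for $\theta_s,X_s$. Together with Proposition~\ref{B}, the next
statement proves Theorem~\ref{main}.

\begin{teo}\label{gen}
For all $I,J\subseteq\{2,\dots,n\}$, neither containing the other, the
$(2,2)$-Hodge cycle $\xi$ on $A\times B$ given by Lemma~\ref{bal} induces a
Hodge relation
\[
q_{I,J}=X_IX_J-\lambda_{I,J}X_{I\cap J}X_{I\cup J},
\qquad\lambda_{I,J}\in\oQ^\times.
\]
The $q_{I,J}$ generate $R_{\mathrm{Hodge}}(A\times B)$.
\end{teo}

\begin{proof}
Define the \emph{weight} of a monomial $X_{I_1}\cdots X_{I_p}$ to be the
function $\one_{I_1}+\dots+\one_{I_p}$ on $\{2,\dots,n\}$. By \eqref{conj}, a
tuple $(I_1,\dots,I_p;J_1,\dots,J_p)$ is balanced exactly when
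\[
M=X_{I_1}\cdots X_{I_p}\quad\text{and}\quad N=X_{J_1}\cdots X_{J_p}
\]
have the same weight. Since $\one_I+\one_J=\one_{I\cap J}+\one_{I\cup J}$, the
first assertion follows from Lemma~\ref{bal}(ii).

Let $Q$ be the ideal generated by the $q_{I,J}$, and write $M\sim N$ if
$M-cN\in Q$ for some $c\in\oQ^\times$. This is an equivalence relation on
monomials, compatible with multiplication. For all $I$ and $J$ we have
\begin{equation}\label{move}
X_IX_J\sim X_{I\cap J}X_{I\cup J},
\end{equation}
the two sides being equal when one set contains the other.

We show by induction on $p$ that monomials $M,N$ of degree $p$ and equal weight
satisfy $M\sim N$. The case $p=0$ is trivial. For $p\ge1$, let $H$ be the set
where the common weight takes the value $p$, so that
\[
H=I_1\cap\dots\cap I_p=J_1\cap\dots\cap J_p.
\]
Apply \eqref{move} to $I_1$ and $I_2$, then to $I_1\cap I_2$ and $I_3$, and so
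on. This gives $M\sim X_HM'$ for a monomial $M'$, and likewise $N\sim X_HN'$.
Each move preserves degree and weight, so $M'$ and $N'$ have degree $p-1$ and
equal weight. By induction $M'\sim N'$, and hence $M\sim N$.

Finally, let $M-\lambda N$ be a Hodge relation. By Lemma~\ref{bal}(i), $M$ and
$N$ have equal weight, so $M-cN\in Q$ for some $c$. Both binomials vanish at
the periods and $N$ does not. Therefore $c=\lambda$ and $M-\lambda N\in Q$.
\end{proof}

\section{Example from a cyclotomic field}\label{example}

Following \cite[\S8]{GU}, take $E=\QQ(\mu_{19})$, identify $G$ and
$\Hom(E,\CC)$ with $\ZZ/18\ZZ$, and let
\[
\Phi=\{0,2,3,6,10,13,14,16,17\}.
\]
Here $n=9$, and we may take $\Phi_i=\Phi+b_i$ with
$(b_1,\dots,b_9)=(0,1,2,4,5,8,12,15,16)$. An embedding $a\in\Phi$ has the
label $\{i:a-b_i\notin\Phi\}$. Writing sets as strings of digits, we find
\[
\begin{array}{c|ccc|ccc}
a&0&6&17&3&14&2\\ \hline
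\text{label}&\emptyset&235789&35679&379&35&256789
\end{array}
\]
The two halves of the table have equal weight, and they are the two sides of
the first cubic relation in \cite[\S8.1]{GU}. The proof of Theorem~\ref{gen}
reduces this relation to quadratic ones with no search for auxiliary periods:
\begin{align*}
X_\emptyset X_{235789}X_{35679}&\sim X_\emptyset X_{3579}X_{2356789},\\
X_{379}X_{35}X_{256789}&\sim X_3X_{3579}X_{256789}
\sim X_\emptyset X_{3579}X_{2356789}.
\end{align*}

\begin{rem}
The wedge of this cubic relation occurs in a $(3,3)$-Hodge cycle on
$A\times B$, by the proof of Lemma~\ref{bal}(ii) with
$1\wedge x\wedge\dots\wedge x^5$. It has no factor $e_s\wedge e_{\bar s}$, so by
Lemma~\ref{bal}(i) it occurs in no multiple of a $(1,1)$-Hodge cycle. Hence the
Hodge ring of $A\times B$ is not generated in codimension at most $2$ under cup
product. So Theorem~\ref{main} cannot be deduced from ring generation, the form
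in which Hazama's reduction is sketched in \cite[2.5(a)]{Mil26}. The same
distinction is drawn in \cite[\S1.1]{OAI}.
\end{rem}

\begin{thebibliography}{Mil26}

\bibitem[Del82]{Del}
P.~Deligne, \emph{Hodge cycles on abelian varieties} (notes by J.~S.~Milne),
in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math.\ 900,
Springer, 1982, 9--100.

\bibitem[GU24]{GU}
Z.~Gao and E.~Ullmo, \emph{Hodge cycles and quadratic relations between
holomorphic periods on CM abelian varieties}, arXiv:2411.12249.

\bibitem[Haz03]{Haz}
F.~Hazama, \emph{On the general Hodge conjecture for abelian varieties of
CM-type}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ \textbf{39} (2003), 625--655.

\bibitem[Hib87]{Hib}
T.~Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with
straightening laws}, in: Commutative algebra and combinatorics, Adv.\ Stud.\
Pure Math.\ 11, North-Holland, 1987, 93--109.

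\bibitem[Mil07]{MilAIM}
J.~S.~Milne, \emph{The Tate conjecture over finite fields (AIM talk)},
arXiv:0709.3040.

\bibitem[Mil20]{MilCM}
J.~S.~Milne, \emph{Complex multiplication}, course notes, version 0.10, 2020,
\url{https://www.jmilne.org/math/CourseNotes/CM.pdf}.

\bibitem[Mil26]{Mil26}
J.~S.~Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian
varieties}, arXiv:2612.32557.

\bibitem[Ope26]{OAI}
OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties},
preprint dated 30 September 2026, \url{https://github.com/openai/math}.

\bibitem[Poh68]{Poh}
H.~Pohlmann, \emph{Algebraic cycles on abelian varieties of complex
multiplication type}, Ann.\ of Math.\ (2) \textbf{88} (1968), 161--180.

\bibitem[ST61]{ST}
G.~Shimura and Y.~Taniyama, \emph{Complex multiplication of abelian varieties
and its applications to number theory}, Publ.\ Math.\ Soc.\ Japan 6, 1961.

\end{thebibliography}

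\end{document}
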